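\documentclass[secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The ACT tilt as an attractor of the independent connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A component of an independent affine connection is known to reproduce the scalar spectral index $n_s$ found by the Atacama Cosmology Telescope (ACT), provided the linear Holst term is large and suitably chosen. Here it is shown that this term can be dropped and the observed tilt obtained as an attractor value. Lagrangians depending on the Ricci-like and Holst invariants are reduced exactly to a canonical inflaton, without assuming convexity. The lowest-degree polynomials with an infinite plateau are then determined: they are cubic, or quartic if parity is conserved, and each degree allows only one asymptotic shape. Globally regular examples are constructed. At weak coupling to the Holst invariant these theories give $n_s\simeq1-4/(3N)$ and $n_s\simeq1-3/(2N)$ respectively, where $N$ is the number of e-folds, for any Barbero-Immirzi parameter. The tensor-to-scalar ratio $r$ and the running $\alpha_s$ are found in closed form. Furthermore, a lower bound on the duration of inflation is proved for arbitrary initial kinetic energy, without the slow-roll approximation.
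\end{abstract}

\maketitle

\section{Introduction}

The ACT measurements, combined with Planck and DESI data, give $n_s=0.9743\pm0.0034$~\cite{ACT}. A later combination that includes the South Pole Telescope finds $0.9728\pm0.0029$, or $0.9682\pm0.0032$ without DESI~\cite{Balkenhol}. The first two values lie well above the Starobinsky prediction $1-2/N$.

Salvio~\cite{Salvio25} showed that the ACT value can be obtained when the inflaton is part of a connection independent of the metric. His minimal Lagrangian is $M_P^2\R/2+\beta\R'+c\R'^2$, where $\R'$ is the Holst invariant~\cite{Salvio22,Pradisi}. Its tilt grows from the Starobinsky value as $|\beta|$ decreases, so the data select a window with $|\beta|\gtrsim10M_P^2$. Later analyses~\cite{He,DiBenedetto} and the versions with other powers of $\R'$ or with Weyl invariance~\cite{DiMarco,Karananas} also rely on a large parity-odd coefficient. The closest work is that of Katsoulas and Tamvakis~\cite{KT}, who set up the theory for a general function of $\R$ and $\R'$. They discarded the mixed cubic terms on grounds of convexity, and found the linear Holst term necessary for a plateau in the models they kept.

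The main purpose of this paper is to remove that requirement and to turn the fit of $n_s$ into a prediction. Convexity turns out to be unnecessary, and the mixed terms are exactly those that create an infinite plateau.

The limiting tilts found below are those of the polynomial attractors~\cite{KL}. They have been obtained with an independent connection by adding a fundamental scalar~\cite{DR,D1}, or an operator that is not a function of $\R$ and $\R'$~\cite{D2}. What is new here is that they follow from the two curvature invariants alone, and that at the lowest degree no other plateau is possible. Other goals are to solve the inverse problem for this class of theories and to replace the phase portrait of Ref.~\cite{Salvio25} by a proved basin of attraction.

\section{The model}

The conventions are those of Ref.~\cite{Salvio25}: $\R\equiv\R_{\mu\nu}{}^{\mu\nu}$ and $\R'\equiv\epsilon^{\mu\nu\rho\sigma}\R_{\mu\nu\rho\sigma}/\sqrt{-g}$ are built with the independent connection. Consider
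\begin{equation}
S=\frac{M_P^2m^2}{2}\int d^4x\sqrt{-g}\,F(x,y),\qquad
x\equiv\frac{\R+b\,\R'/2}{m^2},\qquad y\equiv\frac{\lambda\R'}{2m^2},
\label{S}
\end{equation}
where $F$ is smooth and equals $x$ up to terms of second order. The constant $b=4\beta/M_P^2$ is the inverse Barbero-Immirzi parameter and may vanish. At fixed $F$, the constant $\lambda>0$ measures the coupling to the Holst invariant. Parity is conserved if $b=0$ and $F$ is even in $y$. The minimal model has $F-x\propto y^2$. From now on $M_P=1$.

\subsection{The equivalent scalar theory}

With subscripts denoting partial derivatives, define
\begin{equation}
E\equiv xF_x+yF_y-2F,\qquad A\equiv F_x,\qquad \sigma\equiv F_y/F_x,\qquad V\equiv F/F_x^2 .
\end{equation}
At fixed connection both $x$ and $y$ scale as the inverse metric, so the trace of the metric field equation is $E=0$. An open arc of this curve with $A>0$, $\nabla E\neq0$ and $d\sigma\neq0$ will be called a \emph{branch}. A branch is \emph{complete} if it contains the origin and $\sigma$ takes all real values on it. On a branch $x,y,A,V$ are functions of $\sigma$.

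\medskip\noindent\textbf{(A)} \emph{The solutions of (\ref{S}) with $(x,y)$ on a given branch correspond one to one, up to projective transformations of the connection, to the solutions of}
\begin{equation}
\int d^4x\sqrt{-\tilde g}\left[\frac{\tilde R}{2}-\frac{(\partial\omega)^2}{2}-\U\right],\qquad
\U=\frac{m^2}{2}V(\sigma),\qquad s\equiv b+\lambda\sigma=\sinh X,\quad X\equiv\sqrt{\tfrac23}\,\omega,
\label{Einstein}
\end{equation}
\emph{with $\sigma$ in the range of the branch. Here $\tilde R$ is the Ricci scalar of $\tilde g_{\mu\nu}=Ag_{\mu\nu}$. No condition on the Hessian of $F$ is needed.}
\medskip

The reduction to one pseudoscalar is known from auxiliary-field methods~\cite{Pradisi,KT}. The following argument avoids the Legendre transform used there. On the branch, $E=0$ reads $x+\sigma y=2AV$. Differentiating this and using $d(A^2V)=dF=A(dx+\sigma\,dy)$ gives
\begin{equation}
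y=AV',\qquad x=A\,(2V-\sigma V'),\qquad V'\equiv dV/d\sigma .
\label{curve}
\end{equation}
Now consider the action with Lagrangian density
\begin{equation}
\frac{m^2}{2}\sqrt{-\tilde g}\,\big[\tilde x+\sigma\tilde y-V(\sigma)\big]
=\frac{m^2}{2}\sqrt{-g}\,\big[A(x+\sigma y)-A^2V\big],
\label{aux}
\end{equation}
where $\sigma$ is an independent field and $\tilde x=x/A$, $\tilde y=y/A$ are built with $\tilde g$. On the branch the last bracket equals $F$, and its derivatives with respect to $x,y$ at fixed $A,\sigma$ equal $F_x,F_y$. The metric and connection equations of (\ref{S}) and (\ref{aux}) therefore coincide. The $\sigma$ equation of (\ref{aux}), $\tilde y=V'$, holds by (\ref{curve}).

Conversely, a solution of (\ref{aux}) obeys $\tilde y=V'$ and the trace equation $\tilde x+\sigma\tilde y=2V$. Setting $g=\tilde g/A(\sigma)$ gives (\ref{curve}), so $(x,y)$ lies on the branch and (\ref{S}) is solved.

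Finally, the curvature terms of (\ref{aux}) are $\tilde\R/2+s\tilde\R'/4$. For this action the connection equation is algebraic, and substituting its solution gives $\tilde R/2-\frac34(\partial s)^2/(1+s^2)$~\cite{Pradisi,Salvio22,DiMarco}. This proves (A). In particular, a non-convex $F$ brings no ghost or additional mode.

\medskip\noindent\textbf{(B)} \emph{Let $V$ be any smooth function with $V(0)=0$, $V''(0)>0$ and $\sigma V'>0$ for $\sigma\ne0$. Then $V$ is the potential of a complete branch of some $F$. If $V$ is even, $F$ can be taken even in $y$.}
\medskip

To show this, set $v_0=V''(0)$, $\sigma=y/v_0$, $A=v_0\sigma/V'$ and $x_0=A(2V-\sigma V')$, all regarded as functions of $y$. Choose a smooth $\theta(\sigma)\in[0,1]$, even if $V$ is, that vanishes near $\sigma=0$ and equals $1$ wherever $V''\le0$. Take
\begin{equation}
F=A^2V+A\,(x-x_0)+\frac{\theta}{4V}(x-x_0)^2 .
\end{equation}
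Since $d(A^2V)=A\,dx_0+A\sigma\,dy$, on the graph $x=x_0$ one has $F=A^2V$, $F_x=A>0$, $F_y=A\sigma$ and $E=0$. There, moreover,
\begin{equation}
E_x=-\frac{A^2}{v_0}\left[(1-\theta)V''+\theta\,\frac{V'^2}{2V}\right]<0 .
\end{equation}
The graph is thus a complete branch with potential $V$.

\subsection{Polynomial theories}

By (B), a general $F$ predicts nothing. Low-degree polynomials, instead, are very rigid. Write $F=\sum f_{ij}x^iy^j$ and $a\equiv f_{20}$. A branch is said to have an \emph{infinite plateau} if $V\to V_\infty\in(0,\infty)$ as $\sigma\to+\infty$. The case $\sigma\to-\infty$ follows from $y\to-y$.

\medskip\noindent\textbf{(C)} \emph{A polynomial $F$ with an infinite plateau has degree at least three, and at least four if it is even in $y$. In these two lowest cases $F(x,0)=x+ax^2$ with $a>0$, and $V$ is a convergent power series in $\delta$,}
\begin{equation}
V=\frac1{4a}\big[1-\delta+O(\delta^2)\big],\qquad \delta\equiv(\ell/\sigma)^k,
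\label{plateau}
\end{equation}
\emph{where}
\begin{equation}
k=1,\quad \ell=\frac{f_{21}}{2a^2}>0\quad\text{(cubic)},\qquad\qquad
k=2,\quad \ell^2=\frac{f_{22}}{4a^3}>0\quad\text{(even quartic)}.
\end{equation}

The branch is an arc of an algebraic curve, so $V$ and $A$ have Puiseux expansions at $\sigma=\infty$~\cite{Walker}. Hence $\sigma V'\to0$, and $A$ has a limit in $[0,\infty]$. If this limit were finite, (\ref{curve}) would give a finite limit for $(x,y)$. Then $F_y=A\sigma$ would be bounded, forcing $A\to0$. So $(x,y)$ would tend to the origin, where $A=1$, a contradiction. Thus $A\to\infty$, and (\ref{curve}) gives
\begin{equation}
x\to+\infty,\qquad y/x\to0,\qquad F/x^2\to1/(4V_\infty),\qquad F_y/x\to\infty .
\label{limits}
\end{equation}
Let $F_n$ be the part of $F$ of degree $n$, and let $z=1/x$. Up to degree four, $E=-x+F_3+2F_4$.

\emph{Degree at most three.} The branch obeys $F_3=x$, and dividing by $x^3$ gives $f_{30}=0$. Suppose $f_{21}=0$, so that $y^2(f_{12}x+f_{03}y)=x$. If $f_{12}\neq0$ then $y$ is bounded, and otherwise $y=O(x^{1/3})$. In both cases $F_y=O(x)$, contradicting (\ref{limits}). So $f_{21}\neq0$, which excludes quadratic polynomials and even cubics.

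The variable $w=xy$ then tends to $1/f_{21}$ and solves $f_{21}w+f_{12}z^2w^2+f_{03}z^4w^3=1$, so it is analytic in $z$. It follows that
\begin{equation}
F=ax^2+2x+O(1),\qquad F_x=2ax+3+O(z),\qquad F_y=f_{21}x^2+O(x).
\end{equation}
Therefore $a=1/(4V_\infty)$, $1/\sigma=2az/f_{21}+O(z^2)$ and $4aV=1-z/a+O(z^2)$. Eliminating $z$ gives (\ref{plateau}) with $k=1$.

\emph{Even quartics.} On the branch $F=\frac32x+F_2+\frac12F_3$, so (\ref{limits}) gives $F_3=O(x^2)$, and $E=0$ then gives $F_4=O(x^2)$. Hence $f_{30}=f_{40}=0$. Suppose $f_{22}=0$. Then $E=0$ reads $y^2(f_{12}+2f_{04}y^2/x)=1$, which keeps $y$ away from zero. It also gives $F_y=2f_{02}y+2x/y=O(x)$, again contradicting (\ref{limits}).

So $f_{22}\ne0$. The positive variable $w=xy^2$ tends to $1/(2f_{22})$ and solves $2f_{22}w+f_{12}zw+2f_{04}z^3w^2=1$, so it is analytic in $z$. Now
\begin{equation}
F=ax^2+\tfrac32x+O(1),\qquad F_x=2ax+2+O(z),\qquad F_y=y\,[2f_{22}x^2+O(x)].
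\end{equation}
Therefore $a=1/(4V_\infty)$, $1/\sigma^2=2a^2z/f_{22}+O(z^2)$ and $4aV=1-z/(2a)+O(z^2)$. This gives $k=2$ and proves (C).

The height $1/(4a)$ is familiar from Palatini $\R^2$ gravity with an added scalar~\cite{Enckell}. It remains to show that such a plateau can be joined to flat space without meeting a singular point.

\medskip\noindent\textbf{(D)} \emph{For each of}
\begin{align}
F_{\rm I}&=x+2x^2+5xy+2y^2+y\,(x^2+y^2), &&(\ell=1/8)\label{FI}\\
F_{\rm II}&=x+\tfrac12x^2+\tfrac12y^2(1+x)^2+\tfrac18y^4, &&(\ell=1)\label{FII}
\end{align}
\emph{the set $\{E=0,\ F_x>0\}$ is a single complete branch. It has an infinite plateau, and the only stationary point of $V$ is a massive minimum with $V=0$. A complete branch with these properties persists under small changes of the nonlinear coefficients, among cubics and even quartics respectively with $F(x,0)=x+ax^2$.}
\medskip

For $F_{\rm I}$ the curve is $x=y(x^2+y^2)$, and $\nabla E=(2xy-1,\,x^2+3y^2)$ never vanishes. Away from the origin it is parametrized by $q=x/y>0$ and $\nu={\rm sign}\,y$, with $y=\nu q/\rho$ and $\rho\equiv\sqrt{q+q^3}$. Substitution gives
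\begin{equation}
F=y^2\Gamma,\qquad F_x=y\,\Gamma_q,\qquad \sigma=\frac{2\Gamma}{\Gamma_q}-q,\qquad \Gamma\equiv2q^2+5q+2+2\nu\rho .
\end{equation}
Thus $d\sigma/dq=\Delta/\Gamma_q^2$ with $\Delta\equiv\Gamma_q^2-2\Gamma\Gamma_{qq}$. Using $\rho_q=(1+3q^2)/(2\rho)$ and $\rho_{qq}=(3q^4+6q^2-1)/(4\rho^3)$, one finds
\begin{align}
\Delta&=9+\frac{3(q^2-1)^2}{\rho^2}+\frac{\nu B}{\rho^3},\\
B&=2q^6+15q^5-18q^4+10q^3-18q^2+15q+2\nonumber\\
&=2(q-1)^2(q^4+8q^3+6q^2+8q+1)+q(3q^4+2q^2+3)>0 .
\end{align}
For $\nu=+1$ both $F_x$ and $\Delta$ are positive. So $\sigma$ increases from $0$ to $\infty$, with $\sigma\simeq\sqrt q/4$ and $V\to1/8$ at large $q$.

For $\nu=-1$, $\Gamma_q=4q+5-(1+3q^2)/\rho$. On $0<q\le1/16$ it increases from $-\infty$, because $\rho_{qq}<0$ there. For $q\ge1/16$ it is positive, because $(1+3q^2)/\rho\le4+3\sqrt q<4q+5$. So $\Gamma_q$ has a single zero $q_0<1/16$, and $F_x>0$ exactly for $q<q_0$. For $q\le q_0$ one has $\rho<0.26$, $\Gamma>0$ and $B>2$, whence $\rho^3\Delta<9\rho^3+3\rho-2<0$. Thus $\sigma$ decreases from $0$ to $-\infty$. Near the origin $\sigma\simeq4y$, so the two arcs form a complete branch.

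For $F_{\rm II}$ put $v=1+x$, $Y=y^2$ and $u=vY$. The curve is $x(1-u)=Y^2/4$. A point with $x<0$ would need $0<v<1$, but then this quadratic equation for $Y$ has negative discriminant $(1-v)[v^2(1-v)-1]$. Hence $v\ge1$, $0\le u<1$ and
\begin{equation}
v^2(v-1)=\frac{u^2}{4(1-u)},\qquad F_x=v+u>0,\qquad |\sigma|=\frac{\sqrt u\,(v^3+u/2)}{v^{3/2}(v+u)} .
\end{equation}
The first equation makes $v$ increase from $1$ to $\infty$ as $u$ goes from $0$ to $1$. With $t\equiv u/(2v^3+u)$,
\begin{equation}
d\ln|\sigma|=\left(\frac12+t-\frac{Y}{1+Y}\right)\frac{du}{u}+\left(\frac12-3t+\frac{Y}{1+Y}\right)\frac{dv}{v}.
\end{equation}
The first bracket is positive since $Y<1$. Because $t\le Y/(2+Y)$, the second is at least $(1-Y)(2+3Y)/[2(1+Y)(2+Y)]>0$. Also, $\sigma\simeq y$ near the origin, while $\sigma^2\simeq v$ and $V\to1/2$ at large $v$. Finally, $E_y=y(2x+2x^2+y^2)$ vanishes on the curve only at the origin, where $E_x=-1$. The branch is therefore complete.

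In both examples $V'=y/A$ has the sign of $\sigma$, and $V''(0)=1/(2f_{02})>0$.

For the persistence, note that at a plateau end $\sigma^{-k}$ is analytic in $z$ and in the coefficients, with nonzero $z$ derivative at $z=0$. At the other end of the cubic branch, $1/\sigma$ has a simple zero because $\Gamma\Delta\neq0$ at $q_0$. What remains is a compact arc on which the defining conditions are strict inequalities. All these properties survive small perturbations, and $y=0$ still implies $E=-x$, so $V'$ vanishes only at the origin. This proves (D).

\section{Inflationary predictions}

Take first $b=0$ and $\mu\equiv\lambda\ell\lesssim1$, so that $\delta=(\mu/s)^k$. Inserting (\ref{plateau}) in (\ref{Einstein}), the slow-roll parameters are
\begin{equation}
\epsilon\equiv\frac{\U_\omega^2}{2\U^2}=\frac{k^2\delta^2(1+s^2)}{3s^2},\qquad
\eta\equiv\frac{\U_{\omega\omega}}{\U}=-\frac{2k\delta\,(k+1+ks^2)}{3s^2},
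\end{equation}
up to relative corrections $O(\delta)$. The number of e-folds is
\begin{equation}
N=\frac32\int^s\frac{\U\,ds}{(1+s^2)\,\U_s}=\frac{3s^{k+2}I_k}{2k\mu^k}+O\big(1+\ln(1+s^2)\big),\qquad
I_k\equiv\int_0^1\frac{t^{k+1}\,dt}{1+s^2t^2}.
\label{N}
\end{equation}
The error collects the $O(\delta)$ terms and the lower limit, where slow roll ends. Explicitly, $I_1=(s-\arctan s)/s^3$ and $I_2=[s^2-\ln(1+s^2)]/(2s^4)$.

Since $s^2I_k<1/k$, one has $\delta=O(1/N)$ and $\epsilon/|\eta|=O(1/N)$. At leading order in $1/N$, the standard formulae $n_s=1-6\epsilon+2\eta$, $r=16\epsilon$ and $\alpha_s=-dn_s/dN$ then give
\begin{align}
n_s&=1-\frac{G_k}{N},\qquad G_k\equiv2(k+1+ks^2)I_k,\label{ns}\\
r&=\frac{12s^2(1+s^2)I_k^2}{N^2},\qquad
\alpha_s=-\frac r6\left[k^2+\frac{(k+1)(k+2)}{s^2}\right].\label{r}
\end{align}
The coefficients of $F$ and the coupling $\lambda$ enter only through $\mu$, which fixes $s$ by (\ref{N}). Both $s^2I_k$ and $(1+s^2)I_k$ increase to $1/k$ as $s$ grows, so $r$ increases with $\mu$ and $r<12/(kN)^2$.

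When $\lambda\to0$ at fixed $N$, Eq.~(\ref{N}) gives $s\to0$, and
\begin{align}
n_s&\to1-\frac{4}{3N},& r&\simeq\frac{4(2\mu)^{2/3}}{3N^{4/3}},&\alpha_s&\to-\frac4{3N^2}&&\text{(cubic)},\label{lim1}\\
n_s&\to1-\frac{3}{2N},& r&\simeq\frac{\sqrt3\,\mu}{N^{3/2}},&\alpha_s&\to-\frac3{2N^2}&&\text{(even quartic)}.\label{lim2}
\end{align}
In this limit $\lambda\sigma\to0$ during the last $N$ e-folds. For $b\neq0$ one therefore has $X-\arsinh b\simeq\lambda\sigma/\sqrt{1+b^2}$, and (\ref{lim1}) and (\ref{lim2}) hold with $\mu\to\mu/\sqrt{1+b^2}$. The limiting tilt does not depend on the Barbero-Immirzi parameter.

The approach to the limit is very flat. For $b=0$,
\begin{equation}
\frac{dG_k}{d(s^2)}=2\int_0^1\frac{t^{k+1}\,[k-(k+1)t^2]}{(1+s^2t^2)^2}\,dt .
\end{equation}
The numerator changes sign only at $t_0^2=k/(k+1)$. After multiplication by $(1+s^2t_0^2)^2$, the integrand increases with $s$ on both sides of $t_0$. The derivative can therefore change sign only from negative to positive. For $k=2$ it vanishes at $s=0$, so $G_2$ increases. For $k=1$ it equals $(7\pi-22)/4<0$ at $s=1$, so $G_1$ decreases up to there. Hence, for $s\le1$,
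\begin{equation}
1.287<6-\tfrac32\pi\le G_1\le\tfrac43,\qquad\qquad \tfrac32\le G_2\le5(1-\ln2)<1.535 .
\label{G}
\end{equation}
By (\ref{N}), $s\le1$ is ensured by $\mu N\le0.32$ for $k=1$ and by $\mu^2N\le0.115$ for $k=2$. For both (\ref{FI}) and (\ref{FII}), and $N\le60$, it is enough that $\lambda\le0.04$.

These formulae presuppose that slow roll is reached. To establish this, consider the exact equations for an expanding, spatially flat, homogeneous and isotropic metric,
\begin{equation}
\dot\Pi=-3H\Pi-\U_\omega,\qquad 3H^2=\Pi^2/2+\U,\qquad\Pi\equiv\dot\omega .
\end{equation}
Take $b=0$ and any theory in (D), and let $\U_\infty$ be the height of the plateau. Define $h(X)\equiv\frac23\U_X/\U=2\sqrt{\epsilon/3}$. By (\ref{plateau}) there is an $X_1>0$ such that, for $X\ge X_1$, $h$ is decreasing, $h\le1/3$ and $\U\ge\U_\infty/2$. Set
\begin{equation}
\chi\equiv\arsinh\frac{\Pi}{\sqrt{2\U_\infty}},\qquad Z\equiv X+\frac23\chi .
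\end{equation}

\noindent\textbf{(E)} \emph{Let the initial data satisfy $\U\le\U_\infty$ and $Z_0>X_1+1$, with $\Pi_0$ of any size and sign. Then there is an interval of accelerated expansion lasting at least}
\begin{equation}
\int_{X_1}^{Z_0-1}\frac{dX}{h(X)}
\label{bound}
\end{equation}
\emph{e-folds. After $\Delta N$ e-folds of this interval, $\epsilon_H\equiv-\dot H/H^2$ obeys $\sqrt{\epsilon_H}\le\sqrt\epsilon+e^{-9\Delta N/4}$.}
\medskip

The integral (\ref{bound}) is the slow-roll number of e-folds from $X=Z_0-1$ to $X_1$. That the stopping distance on a plateau is logarithmic in the kinetic energy is known from approximate treatments~\cite{CKL}. The following proof uses no approximation.

Suppose first that $\Pi_0>0$. As long as $\Pi>0$ one has $\U\le\U_\infty$, hence $H\le H_\infty\cosh\chi$ with $3H_\infty^2\equiv\U_\infty$. The field equations give
\begin{equation}
\dot Z=2\tanh\chi\,(H_\infty\cosh\chi-H)-\frac{\dot\U}{3\,\U_\infty\sinh\chi\cosh\chi}.
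\end{equation}
The first term is non-negative, and the total increase of $\U$ is at most $\U_\infty$. So $Z$ loses at most $1/(3\sinh1\cosh1)<1/3$ while $\chi\ge1$. This stage ends, because the energy density decreases at the rate $3H\Pi^2$. At the first time with $\chi\le1$, therefore, $X>Z_0-1$. Thereafter $H$ is bounded below and $\U_\omega>0$, so the field stops in a finite time, still with $X>Z_0-1$.

Next consider motion with $\Pi\le0$, and define $\sinh\psi\equiv|\Pi|/\sqrt{2\U}$, $T\equiv\tanh\psi$ and $W\equiv X-\frac23\psi$. Then $\epsilon_H=3T^2$. With primes now denoting derivatives with respect to elapsed e-folds,
\begin{equation}
X'=-2T,\qquad\psi'=-3T+\tfrac32h(X),\qquad W'=-h(X).
\label{flow}
\end{equation}
For $X\ge X_1$ the region $0\le T\le1/2$ is forward invariant, and $\psi'\le-1$ when $T\ge1/2$.

If $\Pi_0\le0$, the bound $\U\ge\U_\infty/2$ gives $W_0\ge Z_0-\frac13\ln2$. While $T\ge1/2$ one has $dW/dX=h/(2T)\le h$, so $W$ loses at most $\int_{X_1}^\infty h\,dX\le\frac23\ln2$. In particular $X\ge W\ge Z_0-\ln2>X_1$ throughout this stage.

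For either sign of $\Pi_0$, then, the solution reaches a state with $\Pi\le0$, $T\le1/2$ and $W>Z_0-1$. From then on, as long as $W\ge X_1$, one has $\epsilon_H\le3/4$ and $W'=-h(X)\ge-h(W)$. Integrating the last inequality gives (\ref{bound}). Finally, $h$ grows along the motion, so $D\equiv T-h/2$ obeys $D'\le-3(1-T^2)D$. When $D>0$ this is at most $-9D/4$. Since $\sqrt{\epsilon_H}-\sqrt\epsilon=\sqrt3D$ and initially $D\le1/2$, (E) follows.

In the parity-conserving theories $\U<\U_\infty$ everywhere, and (E) also holds after $Z\to-Z$. The data that fail to give a prescribed number of e-folds thus lie in a strip around $Z_0=0$, whose width is independent of the kinetic energy.

Some exceptional set is unavoidable in any single-well model, including the minimal one. Indeed, $W$ decreases by (\ref{flow}). A field launched towards the minimum from a distance $X_0$, with $\psi_0>1+3X_0/2$, therefore keeps $\psi>1$ and arrives there without inflating. The damping of arbitrary kinetic energies described in Ref.~\cite{Salvio25} must be understood with such a restriction.

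\section{Facing observational bounds}

The scale $m$ does not enter $n_s$, $r$ or $\alpha_s$. It is fixed by the scalar amplitude $P_R\simeq2.1\times10^{-9}$ through $\U_\infty\simeq\frac32\pi^2rP_R$. For $s\le1$, Eqs.~(\ref{ns}), (\ref{r}) and (\ref{G}) give the following ranges.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $N$ & $n_s$ & $r$\\
\hline
cubic & \quad50\quad & $0.9733$--$0.9742$ & \quad$<4.5\times10^{-4}$\\
cubic & 55 & $0.9758$--$0.9766$ & \quad$<3.7\times10^{-4}$\\
even quartic & 50 & $0.9693$--$0.9700$ & \quad$<2.3\times10^{-4}$\\
even quartic & 55 & $0.9721$--$0.9727$ & \quad$<1.9\times10^{-4}$\\
\hline
\end{tabular}
\end{center}
The neglected terms are of relative order $1/N$, that is, of order $5\times10^{-4}$ in $n_s$.

The whole range (\ref{G}) lies within $1\sigma$ of the ACT value~\cite{ACT} for $46\le N\le57$ in the cubic case, and for $53\le N\le67$ in the quartic case. For the combination of Ref.~\cite{Balkenhol} that includes DESI, the intervals are $45\le N\le52$ and $51\le N\le61$. Without DESI, and at $N=55$, the two predictions are high by about $2.5\sigma$ and $1.3\sigma$ respectively. The running is about $-5\times10^{-4}$, well below the present uncertainty.

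The minimal model fits ACT with $r$ above the Starobinsky value $12/N^2$~\cite{He}, while here $r$ is at least ten times smaller. A detection of tensor modes by LiteBIRD~\cite{LiteBIRD} would exclude the weak-coupling regime.

Three limitations should be kept in mind.

First, the absence of $x^3$, and of $x^4$ in the quartic case, is an assumption, analogous to the absence of $R^3$ in Starobinsky inflation. Its accuracy can be quantified. At fixed $\sigma$, $V$ is the stationary value of $[A(x+\sigma y)-F]/A^2$ with respect to $x,y,A$. A small term $f_{30}x^3$ thus changes it by $-f_{30}x^3/A^2$. On the plateau $A\simeq2ax$ and $\delta\simeq1/(kax)$, so the predictions require $|f_{30}|\ll a^2\delta^2$. For $s\simeq1$ this bound is of order $10^{-5}a^2$. Radiative stability has not been studied here.

Second, the inflaton self-coupling near the minimum is of order $\U_\infty/\lambda^4$. A perturbative treatment of the two examples then suggests $\lambda\gtrsim10^{-3}$, which leaves more than a decade of $\lambda$ in the attractor regime.

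Third, matter has not been included, so $N$ is an input and is not derived from reheating.

\section{Conclusions}

It has been shown that inflation driven by an independent connection needs neither a large Holst term nor parity violation. A general function of the two curvature invariants, convex or not, reduces on each branch to Einstein gravity with one canonical field, and every smooth single-well potential with a massive Minkowski vacuum arises in this way.

Among polynomials, an infinite plateau first appears at degree three, or at degree four if parity is conserved, and its asymptotic shape is then fixed. Open families of globally regular theories exist in both cases. Their weak-coupling tilts, $1-4/(3N)$ and $1-3/(2N)$, are independent of all the remaining coefficients and agree with ACT for standard values of $N$. In the minimal model, by contrast, the same agreement determines $\beta$.

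The slow-roll regime is reached from initial kinetic energies of any size, under the explicit condition in (E). Future measurements of $r$ can tell these theories apart from the minimal one.

\begin{thebibliography}{99}
\bibitem{ACT} T.~Louis \textit{et al.} [ACT], arXiv:2503.14452; E.~Calabrese \textit{et al.} [ACT], arXiv:2503.14454.
\bibitem{Balkenhol} L.~Balkenhol \textit{et al.}, ``Inflation at the End of 2025: Constraints on $r$ and $n_s$ Using the Latest CMB and BAO Data,'' arXiv:2512.10613.
\bibitem{Salvio25} A.~Salvio, ``Independent connection in ACTion during inflation,'' Phys. Rev. D \textbf{112} (2025) L061301, arXiv:2504.10488.
\bibitem{Salvio22} A.~Salvio, ``Inflating and reheating the Universe with an independent affine connection,'' Phys. Rev. D \textbf{106} (2022) 103510, arXiv:2207.08830.
\bibitem{Pradisi} G.~Pradisi and A.~Salvio, ``(In)equivalence of metric-affine and metric effective field theories,'' Eur. Phys. J. C \textbf{82} (2022) 840, arXiv:2206.15041.
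\bibitem{He} M.~He, M.~Hong and K.~Mukaida, ``Increase of $n_s$ in regularized pole inflation \& Einstein-Cartan gravity,'' JCAP \textbf{09} (2025) 080, arXiv:2504.16069.
\bibitem{DiBenedetto} C.~Di Benedetto, A.~Di Marco, E.~Orazi and G.~Pradisi, ``Einstein-Cartan pseudoscalaron inflation, reheating and nonthermal leptogenesis,'' arXiv:2605.09571.
\bibitem{DiMarco} A.~Di Marco, E.~Orazi and G.~Pradisi, ``Einstein-Cartan pseudoscalaron inflation,'' Eur. Phys. J. C \textbf{84} (2024) 146, arXiv:2309.11345.
\bibitem{Karananas} G.~K.~Karananas, ``Geometrical origin of inflation in Weyl-invariant Einstein-Cartan gravity,'' Phys. Lett. B \textbf{862} (2025) 139343, arXiv:2501.16416.
\bibitem{KT} T.~Katsoulas and K.~Tamvakis, ``Inflationary assessment of $F(\R,\tilde\R)$ Einstein-Cartan models,'' arXiv:2512.02847.
\bibitem{KL} R.~Kallosh and A.~Linde, ``Polynomial $\alpha$-attractors,'' JCAP \textbf{04} (2022) 017, arXiv:2202.06492.
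\bibitem{DR} C.~Dioguardi and A.~Racioppi, ``Palatini $F(R,X)$: a new framework for inflationary attractors,'' arXiv:2307.02963.
\bibitem{D1} C.~Dioguardi, ``Can $n_s$ hint at a parity-odd sector of gravity?,'' arXiv:2611.07957.
\bibitem{D2} C.~Dioguardi, ``The metric-affine $\mathring R^2$ scalaron: parameter-free inflation,'' arXiv:2610.23522.
\bibitem{Walker} R.~J.~Walker, \textit{Algebraic Curves} (Princeton University Press, 1950), Ch.~IV.
\bibitem{Enckell} V.-M.~Enckell, K.~Enqvist, S.~R\"as\"anen and L.-P.~Wahlman, ``Inflation with $R^2$ term in the Palatini formalism,'' JCAP \textbf{02} (2019) 022, arXiv:1810.05536.
\bibitem{CKL} J.~J.~M.~Carrasco, R.~Kallosh and A.~Linde, ``Cosmological Attractors and Initial Conditions for Inflation,'' arXiv:1506.00936; D.~Chowdhury, J.~Martin, C.~Ringeval and V.~Vennin, ``Inflation after Planck: Judgment Day,'' arXiv:1902.03951.
\bibitem{LiteBIRD} E.~Allys \textit{et al.} [LiteBIRD], arXiv:2202.02773.
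\end{thebibliography}

\end{document}
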